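\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact results for the phase diagram of the anisotropic subohmic spin-boson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of the anisotropic spin-boson model find an even-parity delocalized phase (I), an odd-parity delocalized phase (II) and a localized phase (III). At large anisotropy, I and II are reported to meet along a first-order line that ends in a quantum tricritical point. We study the model analytically for every bath exponent $0<s<1$. On the line $\alpha=s\Delta/(2\lambda\omega_c)$ the ground states are exact product states with magnetization $\sqrt{1-\lambda^2}$. We prove that this line lies inside a localized strip, which separates the weak-coupling phase from phase II at every anisotropy $\lambda<1$. The reported first-order line and tricritical point therefore do not exist. We also prove that the reentrant sequence I, III, II, III occurs for every $s$ and every $0<\lambda<1$ when the qubit frequency $\Delta$ is small. The strip then has a width of order $\Delta^{1/(1-s)}$, and the least anisotropy that supports phase II is of order $\Delta^{s}$. In the rotating-wave limit $\lambda=1$ the first transition lies exactly at $\alpha=s\Delta/(2\omega_c)$. For $s<1/2$ it leads to phase III with exponent $\beta=1/2$. For $s\ge0.7$ and $s\Delta<(1-s)\omega_c$ it leads to phase II, and the three phases meet at this point.
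\end{abstract}

\maketitle

\section{Introduction}

A single qubit can undergo a quantum phase transition (QPT) when it is coupled to a gapless bath \cite{Sachdev,Leggett}. The standard example is the subohmic spin-boson model (SBM), which passes from a delocalized to a localized phase as the coupling grows \cite{Bulla,Guo}. For the isotropic SBM both phases are established rigorously \cite{Spohn,HH,HHS,Betz}. The proofs at strong coupling rest on a mapping to a long-range Ising ferromagnet.

Unequal rotating and counterrotating couplings lead to further phases, as is known from the Dicke and Rabi models \cite{Ciuti,Chen}. Wang, He, Duan and Chen studied the anisotropic SBM (ASBM) with matrix product states \cite{Wang20}, following their work on the rotating-wave approximation (RWA) \cite{Wang19}. At $\Delta=0.1\omega_c$ and $s>0.38$ they found an odd-parity delocalized phase (II) besides the usual even delocalized (I) and localized (III) phases. At $s=0.7$ they reported the sequence I, III, II, III for moderate anisotropy. For large anisotropy they reported a direct first-order QPT from I to II, whose line ends in a quantum tricritical point (QuTP). Recently Zhou, Shen and Sun found the four-stage sequence variationally in the RWA at $s=0.3$, for $\Delta<0.074(1)\omega_c$ \cite{Zhou}. All of these results are numerical. We know of no proof of the phase structure at intermediate anisotropy, where the usual Ising mapping is unavailable.

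For a single mode, Tomka, Pletyukhov and Gritsev showed that the anisotropic Rabi Hamiltonian factorizes on a supersymmetric line, with two ground states built from coherent states \cite{Tomka}. Our starting point is the multimode form of their factorization. In the Rabi model the line is only a level crossing. The main task here is to show that a subohmic bath widens it into a phase, and to control the phases on either side.

Section II introduces the model and derives two estimates, one from a sum rule and one from positivity of the ground state. Section III states the phase diagram and proves it. Section IV summarizes the results and lists what remains open.

\section{Model Hamiltonian and methodologies}

With $\hbar=\omega_c=1$, the ASBM in a bias $h$ is
\begin{equation}
H=\frac{\Delta}{2}\sigma_z-h\sigma_x+\sum_k\omega_ka_k^\dag a_k
+\frac12\sum_kg_k\left[(a_k^\dag+a_k)\sigma_x+\lambda(a_k-a_k^\dag)i\sigma_y\right].
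\end{equation}
The spectral density is $J(\omega)=\pi\sum_kg_k^2\delta(\omega-\omega_k)=2\pi\alpha\omega^s$ for $0<\omega<1$. We take $0<s<1$, $\Delta>0$, $\alpha>0$ and $0\le\lambda\le1$. The isotropic SBM is $\lambda=0$ and the RWA is $\lambda=1$. At $h=0$ the parity $\Pi=\exp[i\pi(n+\sum_ka_k^\dag a_k)]$, with $n=\sigma_+\sigma_-$, is conserved. It is convenient to use the measure and the reorganization energy
\begin{equation}
d\nu=\frac{J(\omega)}{\pi\omega}d\omega=2\alpha\omega^{s-1}d\omega,\qquad
E_r=\int d\nu=\sum_k\frac{g_k^2}{\omega_k}=\frac{2\alpha}{s}.
\end{equation}

\textsl{Factorized form.---}Put $u=(1+\lambda)/2$, $v=(1-\lambda)/2$ and $L=u\sigma_-+v\sigma_+$. Then
\begin{equation}
\begin{gathered}
L^2=uv,\qquad L^\dag L=uv+\lambda(n-v),\\
[L^\dag,L]=[\sigma_x,L]=\lambda\sigma_z,\qquad [n,L]=v\sigma_+-u\sigma_- .
\end{gathered}\label{alg}
\end{equation}
After $a_k\to-a_k$ the coupling reads $-\sum_kg_k(a_k^\dag L+a_kL^\dag)$. Completing the square and dropping a constant gives
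\begin{equation}
H=H_0+\delta\,n-h\sigma_x,\qquad H_0=\sum_k\omega_kA_k^\dag A_k,\qquad A_k=a_k-\frac{g_k}{\omega_k}L,\label{H}
\end{equation}
where
\begin{equation}
\delta=\Delta-\lambda E_r .
\end{equation}
We call $\delta=0$, that is $\alpha=\alpha_*=s\Delta/(2\lambda)$, the factorization line.

\textsl{Definition of the phases.---}The ground-state energy $E(h)=\inf\mathrm{spec}\,H$ is even and concave in $h$. The order parameter is the spontaneous value of $\langle\sigma_x\rangle$,
\begin{equation}
M=\lim_{h\downarrow0}\frac{E(0)-E(h)}{h}.
\end{equation}
Phase III is defined by $M>0$. Phase I (II) is defined by $M=0$ together with a normalizable ground state of even (odd) parity at $h=0$.

\textsl{Finite baths and positivity.---}We work with $K$ modes and take $K\to\infty$ at the end. Divide $(0,1]$ into nested cells of vanishing mesh. Keep one mode per cell, with $g_k^2$ the integral of $J/\pi$ over the cell and $\omega_k$ its mean frequency. This is the restriction of $H$ to the states in which only these modes are occupied. Hence $E(h)$ and the matrix elements of $e^{-tH}$ converge to their continuum values, and $\nu$ converges weakly on $[0,1]$. For a finite bath, $\nu$, $E_r$ and $\delta$ denote that bath's own values.

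In the basis of $\sigma_z$ and the occupation numbers, the off-diagonal elements of $H$ are nonpositive for $h\ge0$. So $e^{-tH}$ has nonnegative elements. For $h>0$ all basis states are connected. For $h=0$ and $\lambda<1$ all states of one parity are connected, through $|{\downarrow},0\rangle$ or $|{\uparrow},0\rangle$. By the Perron--Frobenius theorem, which also covers the continuous bath \cite{RS}, the lowest state of a connected sector is unique and strictly positive whenever it exists. One consequence will be used repeatedly.

\medskip\noindent\textbf{(P)} \emph{If $\lambda<1$ and ground states $\psi_e,\psi_o$ of opposite parity coexist at $h=0$, then $M>0$.}\medskip

\noindent Indeed $\langle\psi_o|\sigma_x|\psi_e\rangle>0$, and $\psi_e+\psi_o$ serves as a trial state at $h>0$. The three phases are thus mutually exclusive for $\lambda<1$.

In the rest of this section the bath is finite and $h>0$. Let $\psi$ be the normalized positive ground state, and put
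\begin{equation*}
X=H-E(h)\ge0,\qquad m=\langle\sigma_\pm\rangle=\langle L\rangle=\tfrac12\langle\sigma_x\rangle>0 .
\end{equation*}
Commuting $a_k$ and $a_k^\dag$ through $H$ gives the standard pull-through formulas \cite{Frohlich},
\begin{equation}
(X+\omega_k)a_k\psi=g_kL\psi,\qquad (X-\omega_k)a_k^\dag\psi=-g_kL^\dag\psi .\label{pull}
\end{equation}
The first one is equivalent to
\begin{equation}
A_k\psi=-\frac{g_k}{\omega_k}\frac{X}{X+\omega_k}L\psi .\label{Apsi}
\end{equation}

\textsl{Sum-rule bound.---}Let $\mu_-$ and $\mu_+$ be the spectral measures of $X$ in the vectors $L\psi$ and $L^\dag\psi$. Each has total weight at most $1$ and an atom $m^2$ at zero. Equation (\ref{Apsi}) gives
\begin{equation}
\langle H_0\rangle=\int P(x)\,d\mu_-(x),\qquad P(x)=\int\frac{x^2\,d\nu(\omega)}{(x+\omega)^2},\label{P}
\end{equation}
where $P$ is increasing and $P\le E_r$. We claim that for all $y>0$
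\begin{equation}
\int_0^yx\,d\mu_-\le\frac{y^2}{P(y)},\qquad \int_0^yx\,d\mu_+\le\frac{2y^2}{P(y)} .\label{IR}
\end{equation}
These inequalities play the role of the infrared bounds of Refs.~\cite{FSS,DLS}. We obtain them from a sum rule, in the spirit of Ref.~\cite{PS}, without reflection positivity.

For real $f_k$ and $B=\sum_kf_ka_k$,
\begin{equation}
\langle B^\dag XB\rangle+\langle BXB^\dag\rangle=\langle[B,[H,B^\dag]]\rangle=\sum_k\omega_kf_k^2 ,\label{sum}
\end{equation}
and both terms on the left are nonnegative. First take $f_k=g_k/[\omega_k(\omega_k+y)]$, so that the right side is $P(y)/y^2$. By Eq.~(\ref{pull}),
\begin{equation*}
B\psi=\int\frac{d\nu}{(\omega+y)(\omega+X)}\,L\psi .
\end{equation*}
The integral is at least $P(y)/y^2$ on the subspace $X\le y$. Inserting this in Eq.~(\ref{sum}) proves the first bound.

Next take $f_k=g_k/[\omega_k(\omega_k+y)^2]$ and $B'=\sum_k\omega_kf_ka_k$. Equation (\ref{pull}) gives $y^{-2}P(y)L^\dag\psi=B'^\dag\psi-XB^\dag\psi$. Project on $X\le y$, apply $X^{1/2}$, and use Eq.~(\ref{sum}) for $B'$ and $B$:
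\begin{equation*}
\frac{P(y)}{y^2}\Big(\int_0^yx\,d\mu_+\Big)^{1/2}\le\Big(\sum_k\omega_k^3f_k^2\Big)^{1/2}+y\Big(\sum_k\omega_kf_k^2\Big)^{1/2}\le\Big(\frac{2P(y)}{y^2}\Big)^{1/2}.
\end{equation*}
This is the second bound. An integration by parts turns Eq.~(\ref{IR}) into
\begin{equation}
\mu_-((\eta,y])\le I(y),\qquad\mu_+((\eta,y])\le2I(y),\qquad I(y)=\frac{y}{P(y)}+\int_\eta^y\frac{dx}{P(x)}\label{I}
\end{equation}
for $0<\eta<y$.

\textsl{Susceptibility bound.---}Define $D(t)=\sum_kg_k^2e^{-\omega_kt}$ and $\Phi(x)=\int d\nu\,x/(x+\omega)$. By Eq.~(\ref{Apsi}),
\begin{equation}
Y\equiv-\sum_kg_kA_k\psi=\Phi(X)L\psi=\int_0^\infty dt\,D(t)(1-e^{-tX})L\psi .\label{Y}
\end{equation}
Since $[A_k,L]=0$, Eqs.~(\ref{alg}) and (\ref{H}) yield
\begin{equation}
XL\psi=[H,L]\psi=\lambda\sigma_z(Y-h\psi)+\delta(v\sigma_+-u\sigma_-)\psi .\label{eom}
\end{equation}
Take the scalar product with $\psi$ and divide by $\lambda$. The case $\lambda=0$ follows by continuity. The result is
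\begin{equation}
\delta\,m=\langle\psi|\sigma_z|Y-h\psi\rangle .\label{dm}
\end{equation}

Now introduce the norm $\|\phi\|_\psi=\sum_j\psi_j|\phi_j|$, where $j$ runs over the basis states. The operator $\sigma_z$ preserves this norm. The operator $e^{-tX}$ does not increase it, because $e^{-tX}$ is symmetric, has nonnegative elements and fixes $\psi$. Moreover $\|\psi\|_\psi=1$ and $\|\sigma_\pm\psi\|_\psi=\|L\psi\|_\psi=m$.

Set $\rho=(\|Y\|_\psi+h)/m$. Equation (\ref{dm}) gives $|\delta|\le\rho$, and Eq.~(\ref{eom}) then gives $\|XL\psi\|_\psi\le(1+\lambda)\rho m$. Writing $1-e^{-tX}=\int_0^te^{-t'X}X\,dt'$, we find
\begin{equation*}
\|(1-e^{-tX})L\psi\|_\psi\le m\min\{(1+\lambda)\rho t,\,2\}\le\rho m\min\{(1+\lambda)t,\,2/|\delta|\}.
\end{equation*}
Inserting this in Eq.~(\ref{Y}) gives $\rho m-h\le R\rho m$, with
\begin{equation}
R=(1+\lambda)\int d\nu\,\frac{1-e^{-\omega\tau}}{\omega},\qquad\tau=\frac{2}{(1+\lambda)|\delta|}.\label{R}
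\end{equation}
Therefore, for either sign of $\delta$,
\begin{equation}
m\le\frac{h}{|\delta|(1-R)}\qquad\text{if }R<1 .\label{chi1}
\end{equation}

There is also a bound of mean-field type. We have $\langle\psi|Y\rangle=0$ and $\langle\psi|ne^{-tX}L|\psi\rangle\ge0$. Equations (\ref{Y}) and (\ref{dm}) thus give $\delta m\le2E_r\langle nL\rangle+h=2vE_rm+h$. Since $\delta-2vE_r=\Delta-E_r$,
\begin{equation}
m\le\frac{h}{\Delta-E_r}\qquad\text{if }\Delta>E_r .\label{chi2}
\end{equation}

\section{Results and discussions}

\subsection{The phase diagram}

Below, $c$ and $C$ are positive constants that depend only on $s$ and may change from line to line. Define
\begin{equation*}
T=\min\{E_r,E_r^{1/(1-s)}\},\qquad b=\Big(\frac{2}{1-s}\Big)^{1/(1-s)},\qquad
\varphi(v)=\begin{cases}v,&s<1/2,\\ v/\ln(1/v),&s=1/2,\\ v^{s/(1-s)},&s>1/2.\end{cases}
\end{equation*}
The following statements hold for the continuous bath.

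\medskip\noindent\textbf{(R1) Localized strip.} \emph{Let $\lambda<1$. Then $M=\sqrt{1-\lambda^2}$ at $\delta=0$, and}
\begin{equation}
M^2\ge\tfrac12(1-\lambda^2)\qquad\text{\emph{whenever}}\qquad|\delta|\le c\,T\varphi(v).\label{strip}
\end{equation}

\noindent\textbf{(R2) Strong coupling.} \emph{For $E_r\ge1$ and all $\lambda$, $M^2\ge1-2\Delta/E_r-CE_r^{-(1-s)/2}$.}

\medskip\noindent\textbf{(R3) Delocalized phases.} \emph{If $|\delta|>bE_r^{1/(1-s)}$, the model is in phase I for $\delta>0$ and in phase II for $\delta<0$. It is also in phase I if $E_r<\Delta$. In each case the susceptibility is finite.}

\medskip\noindent\textbf{(R4) Location of phase II.} \emph{For $\lambda<1$, phase II occurs only at $\delta<0$.}

\medskip\noindent\textbf{(R5) End of the line for $s<1/2$.} \emph{There is $\delta_0(s,\Delta)>0$ such that $M^2\ge1-\lambda^2+|\delta|/(8E_r)$ for $\lambda\ge1/2$ and $-\delta_0\le\delta<0$. At $\lambda=1$ one also has $M^2\le C|\delta|/T$ in this range.}

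\medskip\noindent\textbf{(R6) End of the line for $s\ge0.7$.} \emph{At $\lambda=1$ and $s\Delta/2<\alpha\le(1-s)/2$ the model is in phase II. The ground state is unique and has exactly one excitation.}\medskip

The proofs follow in Secs.~III\,B, III\,D and III\,E. We first draw the consequences.

\textsl{No first-order line and no QuTP at $\lambda<1$.---}Consider the connected region of phase I attached to $\alpha=0$, within $\lambda<1$. By (R1) it cannot reach the factorization line, so it lies in $\delta>0$. By (R4), phase II lies in $\delta<0$. A common boundary point would have $\delta=0$, and by (R1) such a point is interior to phase III. Hence the two regions have no common boundary point at any $\lambda<1$, whatever $s$ and $\Delta$ are.

For example, Ref.~\cite{Wang20} reports a direct QPT from I to II at $s=0.7$, $\Delta=0.1$, $\lambda=0.9$. On this cut the model is in fact localized around $\alpha_*\approx0.0389$, where $M\approx0.436$. The width guaranteed by Eq.~(\ref{strip}) vanishes as $(1-\lambda)^{7/3}$ for this $s$. A scan that steps over a narrow strip would record only a jump of the parity from $+1$ to $-1$.

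By (R3), the localized region extends at most to $\delta=(1-\lambda)E_r$ on the weak-coupling side. So that boundary joins the factorization line at $\lambda=1$. For $s<1/2$, Eq.~(\ref{strip}) shows that their distance is exactly of order $1-\lambda$.

\textsl{Reentrance for every $s$.---}Suppose that
\begin{equation}
\frac{4\Delta^s}{1-s}<\lambda<1 .\label{cond}
\end{equation}
Put $E_*=\Delta/\lambda$, $E_1=(\lambda/2b)^{(1-s)/s}$ and $w=b(2E_*)^{1/(1-s)}/\lambda$, so that $\delta=\lambda(E_*-E_r)$. Condition (\ref{cond}) says that $2E_*<E_1$, and it implies $w<E_*$. For $E_r\le2E_*$ the hypothesis of (R3) holds when $|E_r-E_*|>w$. For $2E_*\le E_r<E_1$ it holds because $|\delta|\ge\lambda E_r/2>bE_r^{1/(1-s)}$. Together with (R1) and (R2), this gives
\begin{equation}
\begin{array}{ll}
\text{phase I:}&E_r<E_*-w,\\
\text{phase III:}&|E_r-E_*|\le w',\\
\text{phase II:}&E_*+w<E_r<E_1,\\
\text{phase III:}&E_r\text{ sufficiently large}.
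\end{array}\label{seq}
\end{equation}
Here $w'$ is $E_*^{1/(1-s)}$ times a positive constant depending on $s$ and $\lambda$. As $\Delta\to0$ at fixed $\lambda$, both $w$ and $w'$ are proportional to $\Delta^{1/(1-s)}$. This is therefore the exact order of the width of the intermediate localized phase.

Phase II thus exists for every $s\in(0,1)$. The threshold $s\approx0.38$ of Ref.~\cite{Wang20} can only be a property of the value $\Delta=0.1$ used there. By (R5), the four-stage sequence also occurs at $\lambda=1$ when $s<1/2$ and $4\Delta^s<1-s$. This proves, at small $\Delta$, the sequence observed in Ref.~\cite{Zhou}.

\textsl{Threshold anisotropy.---}Let $\lambda_0$ be the infimum of the anisotropies at which phase II occurs. When $4\Delta^s<1-s$,
\begin{equation}
c\,\Delta^s\le\lambda_0\le\frac{4\Delta^s}{1-s}.
\end{equation}
The upper bound is Eq.~(\ref{cond}). For the lower bound, note that when $\lambda\le1/2$ the strip (\ref{strip}) contains $|\delta|\le c_1T$, with some $c_1(s)\le1/2$. Let $\lambda\le c_1\Delta^s$ and $\delta\le0$. Then $E_r\ge\Delta/\lambda$, which implies $\lambda\le c_1\min\{1,E_r^{s/(1-s)}\}$. Hence $|\delta|\le\lambda E_r\le c_1T$. The whole half-line $\alpha\ge\alpha_*$ is then localized, and (R4) excludes phase II elsewhere.

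\subsection{Order parameter}

We prove (R1) and (R2) by showing that the atom at zero carries most of the weight of $\mu_-$.

\textsl{The lowest frequencies.---}Fix $h>0$. For a finite bath let $\chi_x$ and $\chi_y$ be the ground-state susceptibilities to fields along $x$ and $y$. Since $0\le\langle\sigma_x\rangle\le1$, there is a bias $h'\in[h,2h]$ at which $\chi_x\le1/h$. We work at this bias.

Add a field $h_y$ and replace the components of the new ground state by their moduli. This shows that the new energy is at least $E(\sqrt{h'^2+h_y^2})$. Expanding in $h_y$ gives $\chi_y\le\langle\sigma_x\rangle/h'\le1/h$. Since $L=(\sigma_x-i\lambda\sigma_y)/2$, second-order perturbation theory gives $\int_{x>0}d\mu_\pm/x\le(\chi_x+\chi_y)/4$. Hence
\begin{equation}
\mu_\pm((0,\eta])\le\frac{\eta}{2h}.\label{low}
\end{equation}

We now let $K\to\infty$, then $\eta\to0$, then $h\to0$. We use subsequences on which the bounded quantities $\langle n\rangle$ and $\langle H_0\rangle$ converge, and call the limits $p$ and $W$. The weight (\ref{low}) disappears in this limit. Concavity places $2m$ between $[E(0)-E(h)]/h$ and $[E(2h)-E(3h)]/h$, so $2m\to M$.

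\textsl{Two inequalities for $M$.---}In the continuum, $P(x)\ge\nu((0,x])/4=E_r\min\{x,1\}^s/4$. This implies
\begin{equation}
P(x)\ge\frac T4\min\{x/T,1\}^s .\label{Plow}
\end{equation}
Take $y=\theta T$ with $0<\theta\le1$. Then $I(y)\le C\theta^{1-s}$, also as $\eta\to0$, because $s<1$.

The total weight of $\mu_-$ is $\langle L^\dag L\rangle$. Its part above $y$ is at most $\langle H_0\rangle/P(y)$, by Eq.~(\ref{P}). Equations (\ref{alg}), (\ref{I}) and (\ref{low}) therefore give
\begin{equation}
\frac{M^2}{4}\ge uv+\lambda(p-v)-C\theta^{1-s}-\frac{4W}{T\theta^s}.\label{A}
\end{equation}

The second inequality comes from $uv=\langle L^\dag\psi|L\psi\rangle$. The ground state contributes $m^2$ to this scalar product. By the Cauchy--Schwarz inequality, the range $(\eta,y]$ contributes at most $\sqrt2I(y)$, and the range above $y$ at most $(\langle H_0\rangle\int_{x>y}d\mu_+/P)^{1/2}$.

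To estimate the last integral, split it into shells $(x,2x]$. By Eqs.~(\ref{IR}) and (\ref{Plow}), a shell with $x\le T$ contributes at most $8x/P(x)^2\le(128/T)(x/T)^{1-2s}$. The whole range above $T$ contributes at most $4/T$. Summing the shells,
\begin{equation}
\Big|\frac{M^2}{4}-uv\Big|\le C\theta^{1-s}+C\Big(\frac{W\zeta(\theta)}{T}\Big)^{1/2},\qquad
\zeta(\theta)=\begin{cases}1,&s<1/2,\\1+\ln(1/\theta),&s=1/2,\\ \theta^{1-2s},&s>1/2.\end{cases}\label{B}
\end{equation}

\textsl{Variational input.---}Take the spin state $\sqrt{1-q}|{\downarrow}\rangle+\sqrt q|{\uparrow}\rangle$ times coherent states of amplitude $\sqrt{q(1-q)}\,g_k/\omega_k$. Its energy at $h=0$ is $E_r(q-v)^2+\delta q$. Hence
\begin{equation}
W+\delta p\le E_r(q-v)^2+\delta q\qquad(0\le q\le1).\label{var}
\end{equation}
The choice $q=v$ gives $W\le\delta(v-p)$. For $\delta<0$, the choice $q=v+|\delta|/(2E_r)\le1/2$ gives
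\begin{equation}
p-v\ge\frac{|\delta|}{4E_r}.\label{pv}
\end{equation}

\textsl{Proof of (R1).---}At $\delta=0$ we have $W=0$. Letting $\theta\to0$ in Eq.~(\ref{B}) gives $M^2=4uv=1-\lambda^2$.

If $\delta>0$, then $W\le\delta v$. If $\delta<0$ and $\lambda\le1/2$, then $W\le|\delta|\le4|\delta|v$. In both cases choose $\theta\propto v^{1/(1-s)}$ so that the first term on the right of Eq.~(\ref{B}) is at most $uv/4$. The second term is at most $uv/4$ when $|\delta|\le cTv/\zeta(\theta)$. Since $v/\zeta(\theta)\ge c\varphi(v)$, Eq.~(\ref{strip}) follows.

If $\delta<0$ and $\lambda\ge1/2$, use Eq.~(\ref{A}) with $W\le|\delta|(p-v)$ and $\theta^s=16|\delta|/T$. For $|\delta|\le T/16$ this gives
\begin{equation}
\frac{M^2}{4}\ge uv+\frac{p-v}{4}-C\Big(\frac{|\delta|}{T}\Big)^{(1-s)/s}.\label{C}
\end{equation}
Here $p\ge v$, and the last term is at most $uv/2$ when $|\delta|\le cTv^{s/(1-s)}$. Since $\varphi(v)\le Cv^{s/(1-s)}$, the proof is complete.

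\textsl{Proof of (R2).---}With $q=1/2$, Eq.~(\ref{var}) rearranges to
\begin{equation*}
E_r(v^2+\lambda p)-W\ge\frac{E_r}{4}-\frac\Delta2+\Delta p .
\end{equation*}
The left side is the limit of $\int(E_r-P)\,d\mu_-$. For $x>y$ we have $E_r-P(x)\le E_r[1-y^2/(1+y)^2]\le2E_r/y$. The left side is therefore at most $E_r[M^2/4+I(y)+2/y]$. For $E_r\ge1$ we have $T=E_r$, and the choice $y=\sqrt{E_r}$ gives (R2).

\subsection{Entanglement entropy}

On the factorization line the ground states can be written down. Let $\lambda<1$ and $\sigma=\pm1$, and define
\begin{equation}
|\sigma\rangle=\sqrt u\,|{\downarrow}\rangle+\sigma\sqrt v\,|{\uparrow}\rangle,\qquad\gamma_k=\sqrt{uv}\,g_k/\omega_k .\label{states}
\end{equation}
Then $L|\sigma\rangle=\sigma\sqrt{uv}|\sigma\rangle$. The product of $|\sigma\rangle$ with coherent states of amplitudes $\sigma\gamma_k$ is annihilated by every $A_k$, so it is a ground state at $\delta=h=0$. Expanding a general zero mode in the basis $|\sigma\rangle$ shows that these two states span the ground space of any finite bath. They extend the single-mode states of Ref.~\cite{Tomka}. Their overlap is proportional to $\exp(-2\sum_k\gamma_k^2)$, which vanishes in the subohmic continuum limit.

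Both states have $\langle\sigma_x\rangle=\pm\sqrt{1-\lambda^2}$, $\langle\sigma_z\rangle=-\lambda$, and zero entanglement entropy between spin and bath. Reference \cite{Wang20} found a local minimum of the entropy inside phase III at $s=0.3$ and attributed it to a hidden phase II. The factorization line provides a direct explanation. For $\Delta=0.1$ the entropy must vanish at $\alpha=0.05$ when $\lambda=0.3$, and at $\alpha=1/60$ when $\lambda=0.9$.

\subsection{The delocalized phases with opposite parities}

\textsl{Proof of (R3).---}Extending the integral (\ref{R}) to infinite frequency gives
\begin{equation}
R\le\frac{2^{2-s}(1+\lambda)^s\,\Gamma(s)}{1-s}\,\alpha|\delta|^{s-1}\le\frac{2E_r}{1-s}|\delta|^{s-1},\label{Rb}
\end{equation}
where we used $\Gamma(1+s)\le1$. Under the hypotheses of (R3), Eq.~(\ref{chi1}) or (\ref{chi2}) therefore holds for all large $K$. Thus $\langle\sigma_x\rangle\le\chi h$, with $\chi$ independent of $K$. In the continuum this gives $E(0)-E(h)\le\chi h^2/2$ and $M=0$.

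To find the parity, take a finite bath with $h=0$ and $\lambda<1$. Scale $g_k\to\xi g_k$ with $0\le\xi\le1$ at fixed $\delta$. The conditions $R<1$ and $\delta>2vE_r$ are preserved, and the bounds derived from them do not depend on the sign of $\Delta$. By (P), the lowest even and odd levels cannot cross for $0<\xi\le1$. At $\xi=0$ the unique ground state is $|{\downarrow},0\rangle$ for $\delta>0$ and $|{\uparrow},0\rangle$ for $\delta<0$. So at $\xi=1$ the ground state $\psi_K$ is unique and has parity $\mathrm{sgn}\,\delta$.

It remains to obtain a normalizable limit. We follow the compactness idea of Refs.~\cite{GLL,HHS}. The matrix elements of $L$ lie between $0$ and those of $\sigma_x$, and $e^{-tX}$ has nonnegative elements. Hence
\begin{equation*}
\langle L^\dag X^{-1}L\rangle\le\langle\sigma_xX^{-1}\sigma_x\rangle\le\chi/2 .
\end{equation*}
Write $a_k\psi_K=g_k\phi(\omega_k)$ with $\phi(\omega)=(X+\omega)^{-1}L\psi_K$. Since $(x+\omega)^2\ge4x\omega$, we have $\|\phi(\omega)\|^2\le\chi/(8\omega)$. The mean boson number is thus at most $\chi E_r/8$, and the modes below $\eta$ hold at most $\chi\nu((0,\eta])/8$ of it. Above $\eta$, $\phi$ is Lipschitz with constant $\eta^{-2}$.

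Fix one of the partitions, with mesh $\ell$ and a cell boundary at $\eta$. For every finer bath, the mean number of bosons outside the modes of the fixed partition is at most $\chi\nu((0,\eta])/8+\ell^2\eta^{-4}\sum_kg_k^2$. This can be made arbitrarily small, uniformly in large $K$. Together with the bound on the boson number, it shows that the $\psi_K$ lie arbitrarily close to a finite-dimensional space. A subsequence therefore converges in norm. Its energies tend to $E(0)$, so the limit is a ground state of parity $\mathrm{sgn}\,\delta$. For $\lambda=1$ we use, at each $K$, a limit point of $\psi_K$ as $\lambda\uparrow1$ at fixed $\delta$. It obeys the same bounds on $\phi$. This proves (R3).

The proof needs only $R<1$. For instance, the first estimate in Eq.~(\ref{Rb}) gives $R<0.95$ at $s=0.7$, $\lambda=0.9$, $\Delta=\alpha=0.02$. This point is in phase II.

\textsl{Proof of (R4).---}The case $\delta=0$ is covered by (R1), so let $\delta>0$, $\lambda<1$ and $h=0$. For a finite bath, represent a state $\phi$ by the function
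\begin{equation*}
F(\sigma,z)=\langle\sigma|\langle0|\exp\Big(\sum_k\gamma_kz_ka_k\Big)|\phi\rangle,\qquad z\in[-1,1]^K,
\end{equation*}
with $|\sigma\rangle$ and $\gamma_k$ from Eq.~(\ref{states}). Write $\bar F(\sigma,z)=F(-\sigma,z)$. The operators act as
\begin{equation*}
A_k^\dag F=\gamma_k(z_k-\sigma)F,\quad a_kF=\frac{\partial_kF}{\gamma_k},\quad nF=\frac{F-\bar F}{2},\quad
LF=\frac{\sigma}{\sqrt{uv}}\Big[v^2F+\frac\lambda2(F-\bar F)\Big].
\end{equation*}
Equation (\ref{H}) becomes
\begin{equation}
HF=\sum_k\omega_k(z_k-\sigma)\partial_kF+r(F-\bar F)+v^2UF,
\end{equation}
where $U=\sum_k(g_k^2/\omega_k)(1-\sigma z_k)\ge0$ and $r=(\delta+\lambda U)/2>0$.

The flow $\dot z_k=\omega_k(\sigma-z_k)$ stays in the cube. Integrating $\partial_tF_t=-HF_t$ along it gives
\begin{equation*}
F_t(\sigma,z)=Q(t)F_0(\sigma,z(t))+\int_0^tdt'\,Q(t')\,r(\sigma,z(t'))\,F_{t-t'}(-\sigma,z(t')),
\end{equation*}
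where $Q(t)=\exp[-\int_0^t(r+v^2U)]$ is evaluated on the flow. This is a Volterra equation with a bounded nonnegative kernel. By iteration, $F_0\ge0$ implies $F_t\ge0$.

Choose $\phi=\sqrt v|{\downarrow},0\rangle-\sqrt u|{\uparrow},0\rangle$, for which $F_0=\sqrt{uv}(1-\sigma)\ge0$. By parity conservation, $F_t(1,0)\ge0$ reads
\begin{equation}
\langle{\uparrow},0|e^{-tH}|{\uparrow},0\rangle\le\langle{\downarrow},0|e^{-tH}|{\downarrow},0\rangle .
\end{equation}
This inequality passes to the continuum. Multiply it by $e^{tE(0)}$ and let $t\to\infty$. If an odd ground state exists, it is strictly positive, so the left side has a positive limit. Then so does the right side, and an even ground state exists too. By (P), $M>0$, so the point is not in phase II.

\subsection{The rotating-wave limit and the critical exponent}

At $\lambda=1$ the factorization line ends at $\alpha_c=s\Delta/2$, and (R3) gives phase I for all $\alpha<\alpha_c$. This coupling is the familiar threshold for a bound state with one excitation. What lies beyond it depends on the sectors with more excitations.

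\textsl{Proof of (R5).---}For $s<1/2$ the exponent $(1-s)/s$ exceeds $1$. For small $|\delta|$ the last term of Eq.~(\ref{C}) is then at most $|\delta|/(32E_r)$. This is uniform in $\lambda\ge1/2$, since $\Delta\le E_r\le2(\Delta+|\delta|)$. With Eq.~(\ref{pv}) we obtain
\begin{equation*}
\frac{M^2}{4}\ge uv+\frac{p-v}{8}\ge uv+\frac{|\delta|}{32E_r},
\end{equation*}
which is the lower bound. At $\lambda=1$ it also gives $p\le2M^2$, and so $W\le2|\delta|M^2$. Letting $\theta\to0$ in Eq.~(\ref{B}) yields $M^2\le C(|\delta|M^2/T)^{1/2}$, which is the upper bound.

Thus $M$ is bounded above and below by constant multiples of $(\alpha-\alpha_c)^{1/2}$. The QPT is continuous, with $\beta=1/2$. Phase II stays away from the end point, so for $s<1/2$ the three phases do not meet there either.

\textsl{Proof of (R6).---}We work directly in the continuum, with $g(\omega)^2=2\alpha\omega^s$ and $a(g)=\int d\omega\,g(\omega)a(\omega)$. Let $H_b$ be the bath Hamiltonian. Define $e>0$ by $e+\Phi(e)=|\delta|$, and put $Z=H_b+e$. Write a general state as
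\begin{equation*}
f\,|{\uparrow}\rangle+\big[Z^{-1}a^\dag(g)f+d\big]\,|{\downarrow}\rangle ,
\end{equation*}
with bath vectors $f$ and $d$. Completing the square and normal ordering $a(g)Z^{-1}a^\dag(g)$ gives, at $h=0$,
\begin{align}
\langle H+e\rangle&=\langle d|Z|d\rangle+\langle f|H_b+\Phi(Z)-\Phi(e)-V|f\rangle,\label{schur}\\
V&=\iint d\omega\,d\omega'\,g(\omega)g(\omega')\,a^\dag(\omega')\frac{1}{Z+\omega+\omega'}a(\omega).\nonumber
\end{align}
We bound the exchange term $V$ by a weighted Cauchy--Schwarz inequality, as is done for point interactions \cite{MS}. With the weight $\omega^{s+1/2}$,
\begin{equation*}
V\le\int d\omega\,\omega^{s+1/2}a^\dag(\omega)\Big[\int_0^\infty\frac{2\alpha\,\omega'^{-1/2}d\omega'}{Z+\omega+\omega'}\Big]a(\omega)\le2\pi\alpha H_b^{s+1/2}Z^{-1/2}.
\end{equation*}
The last step uses $s+1/2\ge1$.

Put $\kappa=2\pi\alpha/\sin\pi s$. Extending the frequency integral to infinity and subtracting the tail gives $\Phi'(x)\ge\kappa sx^{s-1}-2\alpha/(1-s)$. For $2\alpha\le1-s$ it follows that $H_b+\Phi(Z)-\Phi(e)\ge\kappa(Z^s-e^s)$. The operator acting on $f$ in Eq.~(\ref{schur}) is therefore at least $\kappa Z^sG_s(H_b/Z)$, where
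\begin{equation*}
G_s(x)=1-(1-x)^s-x^{s+1/2}\sin\pi s,\qquad0\le x\le1 .
\end{equation*}
This function increases with $s$ for $s\ge1/2$. At $s=0.7$ we use three terms of the binomial series, together with $\sin\pi s<0.81$ and $x^{0.2}\le0.8+0.2x$. They give
\begin{equation*}
G_s(x)\ge x\,(0.052-0.057x+0.0455x^2)\ge0.03x .
\end{equation*}
Hence, for all $s\ge0.7$,
\begin{equation}
\langle H+e\rangle\ge e\|d\|^2+0.03\,\kappa\,\langle f|H_bZ^{s-1}|f\rangle .\label{gap}
\end{equation}
So $H\ge-e$. By Eqs.~(\ref{schur}) and (\ref{gap}), the energy $-e$ is attained exactly when $d=0$ and $f$ is proportional to the vacuum. This state has one excitation.

Finally, $\langle\sigma_x\rangle=2\,\mathrm{Re}[\langle a(g)Z^{-1}f|f\rangle+\langle f|d\rangle]$, and
\begin{equation*}
\|a(g)Z^{-1}f\|^2\le E_r\langle f|H_bZ^{-2}|f\rangle\le E_re^{-1-s}\langle f|H_bZ^{s-1}|f\rangle .
\end{equation*}
By Eq.~(\ref{gap}), $|\langle\sigma_x\rangle|$ is at most a constant times $\langle H+e\rangle^{1/2}$ in every normalized state. Therefore $E(h)\ge-e-O(h^2)$ and $M=0$, which proves (R6).

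For $s\ge0.7$ and $s\Delta<1-s$, the point $(\alpha,\lambda)=(s\Delta/2,1)$ thus lies on the boundary of all three phases. Phase I lies at smaller $\alpha$, phase II at larger $\alpha$, and phase III arrives along the factorization line. For $s=0.7$ and $\Delta=0.1$ this point is $(0.035,1)$, and phase II covers at least $0.035<\alpha\le0.15$ at $\lambda=1$. Even here the energy has no kink, since $e\simeq(|\delta|/\kappa)^{1/s}$ near threshold.

\section{Conclusion}

The phase diagram of the subohmic ASBM is organized by the line $\alpha=s\Delta/(2\lambda)$. For every $\lambda<1$ this line lies inside a localized strip that separates the weak-coupling phase from the odd-parity phase. This rules out the first-order line and the QuTP proposed for $\lambda<1$. For $s\ge0.7$ and $s\Delta<1-s$, the three phases meet instead at the rotating-wave end of the line. For $s<1/2$ that end point is a continuous QPT with $\beta=1/2$. The odd-parity phase and the reentrant localization exist for all $0<s<1$, with strip width of order $\Delta^{1/(1-s)}$ and threshold anisotropy of order $\Delta^s$.

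Several questions remain open. We have not determined the order or the exponents of the QPTs at $\lambda<1$, nor the end point for $1/2\le s<0.7$. Further phases between the intervals in Eq.~(\ref{seq}) are not excluded. For $s>1/2$, the law $(1-\lambda)^{s/(1-s)}$ is proved only as a lower bound on the width of the strip. Our criterion for phase II at $\lambda<1$ requires a smaller $\Delta$ than the value $0.1$ of Ref.~\cite{Wang20}, although the absence of the first-order line holds at every $\Delta$.

The exact values on the factorization line are independent of the bath discretization, provided that $E_r$ is computed from the discretized bath. They give numerical methods a simple benchmark and show where to look for the narrow localized phase.

\end{document}
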